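# Classification of Integrable Generalized Thirring Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find all positive-energy couplings for which the Generalized Thirring Model on a compact simple group other than $SU(2)$ has a Lax pair of the kind introduced by Bardakçi, Bernardo and Sochen. Up to automorphisms, the coupling matrix is a ratio of two values of a rational or trigonometric $r$-matrix from an explicit list. We also prove, for every simple group, that their second integrability condition, which makes the conserved quantities commute, follows from the first. An example on $SL(3,\mathbb R)$ shows that the classification needs compactness.

## 1. Introduction

The aim of this paper is to solve the integrability conditions of the Generalized Thirring Model completely. Bardakçi, Bernardo and Sochen [1] reduced the classical integrability of the bosonized model to two algebraic systems. The first asks for a Lax pair interpolating between the two flat connections of the model, and the second makes the conserved quantities commute. They gave four examples, and asked what other solutions exist and whether the first condition implies the second.

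The same equations govern the $\lambda$-deformations of the WZW model, where further solutions have been found. Besides the isotropic model [2], there are the anisotropic $SU(2)$ model [3], models built on the Yang–Baxter equation [4], and twisted trigonometric models [5]. Four-dimensional Chern–Simons theory [6] and affine Gaudin models [7] produce such examples, with commuting charges, from a prescribed twist function. These constructions do not show that other solutions are absent, and the determination of all integrable couplings is recorded as open in [8].

Let $\Lambda$ be the coupling matrix and $\mathfrak g$ the simple Lie algebra. We prove two results.

**(I)** *If $1-\Lambda^T\Lambda$ is invertible, every interpolating solution of the first condition satisfies the second. It has a non-dynamical $r$-matrix, rational in the spectral parameters.*

**(II)** *Let the algebra be compact and not $su(2)$, and let $\Lambda$ be real with $\|\Lambda\|<1$. The model is integrable if and only if*
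$$\Lambda=\alpha\, r(u_1)\,r(u_0)^{-1}\beta ,\tag{1.1}$$
*where $\alpha,\beta$ are automorphisms of the compact algebra, $u_0,u_1$ are real, and $r$ is one of Examples 1–3 of section 3.*

The content of (II) is the necessity of (1.1), since the families themselves are essentially those of [2,4,5]. We assume nothing about the spectral curve, the poles of the Lax pair, or the existence of a twist function.

Section 2 fixes the definitions, and section 3 lists the solutions. In section 4 we prove (I). In section 5 we use the $r$-matrix to reconstruct the spectral curve and the twist function. There we borrow the description of $r$-matrices by sheaves of Lie algebras, due to Cherednik and developed further in [9], which also yields the Belavin–Drinfeld trichotomy [10]. In section 6 we impose compactness and finish the proof of (II).

## 2. Lax Pair Formulation

We follow [1], writing $\Lambda=2G$ and absorbing factors of $i$ into the bracket. Let $\mathfrak g_{\mathbb R}$ be a compact simple Lie algebra of dimension $n$, with complexification $\mathfrak g$. Let $(\,,)$ be minus the Killing form, $t_a$ an orthonormal basis, and $\Omega=\sum t_a\otimes t_a$.

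The equations of motion say that two connections $V$ and $W$ are flat, where $V_+=\Lambda^TW_+$ and $W_-=\Lambda V_-$. Put
$$\mathfrak d=\mathfrak g\oplus\mathfrak g,\qquad \langle(x,y),(x',y')\rangle=(x,x')-(y,y'),$$
$$E_+=\{(\Lambda^Tb,b)\},\qquad E_-=\{(a,\Lambda a)\}.$$
Then $(V,W)$ is a flat $\mathfrak d$-valued connection with $(V_\pm,W_\pm)\in E_\pm$. We always assume that $H_-=1-\Lambda^T\Lambda$ and $H_+=1-\Lambda\Lambda^T$ are invertible, so that $\mathfrak d=E_+\oplus E_-$ is an orthogonal sum. The positive-energy range is $\|\Lambda\|<1$. There the form is definite on the real parts of $E_\pm$.

The fields $M_\pm$ of [1] are the components of $(V_\pm,W_\pm)$ in the bases
$$e^+_a=(\Lambda^TH_+^{-1/2}t_a,\,H_+^{-1/2}t_a),\qquad e^-_a=(H_-^{-1/2}t_a,\,\Lambda H_-^{-1/2}t_a),$$
and the tensors in their Poisson bracket are
$$F_{+abc}=\langle[e_a^-,e_b^-],e_c^-\rangle,\qquad A_{+abc}=-\langle[e_a^-,e_b^-],e_c^+\rangle.\tag{2.1}$$
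The matrices $N_\pm$ of the Lax pair define a linear map $p:\mathfrak d\to\mathfrak g$. The first integrability condition takes the form used by Ševera [11],
$$p[x,y]=[px,py],\qquad x\in E_+,\ y\in E_-.\tag{2.2}$$
We call a linear map from $\mathfrak d$ to any Lie algebra a *Lax map* if it obeys (2.2). The projections $\pi_0,\pi_1$ on the two summands are Lax maps, and they give $V$ and $W$.

An *interpolating family* is an irreducible algebraic variety $Y$ of Lax maps into $\mathfrak g$ that contains $\pi_0$ and, up to an automorphism of $\mathfrak g$, $\pi_1$. The model is *integrable* if one exists. This covers the analytic families of [1], by passing to the Zariski closure.

## 3. Solutions of the First Integrability Condition

Let $\sigma$ be an automorphism of $\mathfrak g_{\mathbb R}$ of finite order, with fixed subalgebra $\mathfrak k\subset\mathfrak g$. Let $P$ project on $\mathfrak k$, and let $P_s$, $0<s<1$, project on the eigenspace $\sigma=e^{-2\pi is}$. We use two kernels:
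$$\rho(u)=\frac1u\quad(\sigma=1,\ \epsilon=0),\qquad\quad \rho(u)=P\cot u+\sum_s\frac{e^{i(1-2s)u}}{\sin u}P_s\quad(\epsilon=1).\tag{3.1}$$
The second obeys $\rho(u+\pi)=\sigma\rho(u)$. Let $\Theta$ be a real antisymmetric operator on $\mathfrak k$, extended by zero. For two inequivalent points $u_\pm$, set
$$r(u)=\rho(u)+\Theta,\qquad \mathcal V_\pm=\{r(u-u_\pm)a:\ a\in\mathfrak g\}.\tag{3.2}$$

The *boundary value* of a function is its expansion to order $1/u$ at infinity in the first case, and its pair of limits at $\pm i\infty$ in the second. The boundary values of $\mathcal V_+$ and of $\mathcal V_-$ fill the same space,
$$\mathfrak l=\{\Theta x+x/u\}\quad\text{or}\quad \mathfrak l=\{((\Theta-i)x,(\Theta+i)x)\},\qquad x\in\mathfrak k.$$
This is a subalgebra exactly when
$$[\Theta x,\Theta y]-\Theta([\Theta x,y]+[x,\Theta y])=\epsilon[x,y],\qquad x,y\in\mathfrak k.\tag{3.3}$$
Hence $[\mathcal V_+,\mathcal V_-]\subset\mathcal V_++\mathcal V_-$ implies (3.3). Conversely, assume (3.3), and subtract from $[y_+,y_-]$ the element of $\mathcal V_++\mathcal V_-$ with the same residues. What remains is a constant with boundary value in $\mathfrak l$, so it is zero.

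Now let $\Lambda=r(u_1)r(u_0)^{-1}$, and take $u_-=0$, $u_+=u_0+u_1$. The operators $r(u)$ commute, and $r(u)^T=-r(-u)$. Therefore $y\mapsto(y(u_0),y(u_1))$ maps $\mathcal V_\pm$ bijectively onto $E_\pm$. Its inverse is a family of Lax maps, equal to $\pi_0$ at $u_0$ and to $\pi_1$ at $u_1$. The automorphisms in (1.1) act on the two summands of $\mathfrak d$ and preserve integrability. Finally, $r^Tr$ equals $u^{-2}-\Theta^2$ or $\sin^{-2}u-P-\Theta^2$. So $\|\Lambda\|<1$ means $0<|u_0|<|u_1|$ or $0<|\sin u_0|<|\sin u_1|$, respectively.

<u>Example 1</u>: Rational. Here $r=1/u+\Theta$, with $\Theta$ any antisymmetric operator on a Cartan subalgebra $\mathfrak t$. For $\Theta=0$ this is the symmetric model of [1,2].

<u>Example 2</u>: Trigonometric. Here $r=\cot u+\Theta$. The operator $\Theta$ is $-i$ on positive root vectors, $+i$ on negative ones, and any antisymmetric operator on $\mathfrak t$. These are the models of [4].

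<u>Example 3</u>: Twisted trigonometric. Here $\sigma$ is a diagram automorphism, of order two for $su(N)$, $so(2N)$ and $e_6$, or of order three for $so(8)$. The operator $\Theta$ is chosen on $\mathfrak k$ as in Example 2. These belong to the twisted models of [5].

<u>Example 4</u>: A non-compact solution. Take four lines $\ell_i\subset\mathbb R^3$, any three of them independent, and four distinct nonzero reals $x_i$. Let $\mathfrak p_i\subset sl(3)$ be the stabilizer of $\ell_i$. Then $\mathfrak n_i=\mathfrak p_i^\perp$ consists of the maps into $\ell_i$ that kill $\ell_i$. Since $\bigcap\mathfrak p_i=0$, counting dimensions gives $sl(3)=\bigoplus\mathfrak n_i$. Consider the 16-dimensional space
$$\mathcal V=\Big\{y_\infty+\sum_i\frac{\nu_i}{z-x_i}:\ \nu_i\in\mathfrak n_i\Big\}.$$
Evaluation at $z=0,\infty$ identifies it with $\mathfrak d$. Define $\mathcal V_+$ by $\nu_j=0$ and $y(x_j)\in\mathfrak p_j$ for $j=3,4$. Define $\mathcal V_-$ in the same way with $j=1,2$. Then $[\mathcal V_+,\mathcal V_-]\subset\mathcal V$ and $\mathcal V_+\cap\mathcal V_-=0$. Each space has dimension at least 8, so $\mathcal V$ is their direct sum. The sum is orthogonal, because $(y_+,y_-)$ has no poles.

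If $y\in\mathcal V_+$ vanishes at $0$ or at $\infty$, then $y(x_j)\ell_j\subset\ell_j\cap(\ell_1+\ell_2)=0$ for $j=3,4$. So $\nu_1,\nu_2$ kill $\ell_3,\ell_4$, and $y=0$. The same holds for $\mathcal V_-$. Thus $\mathcal V_\pm$ are graphs, and they define an integrable coupling for $sl(3,\mathbb R)$.

Here the products $(y,y')$, $y,y'\in\mathcal V_+$, have only simple poles. For (3.2), and for its elliptic analogue, they have double poles. The spectral curve is unique (section 5), so this coupling is of neither kind.

## 4. The Poisson Bracket – The Second Integrability Condition

Let $p_z$, $z\in Y$, and $p_w$, $w\in Y'$, be interpolating families, possibly the same. Let $e_a,e^a$ be dual bases of $\mathfrak d$ adapted to $E_\pm$. Define
$$\Phi_z(x,y)=[p_zx,p_zy]-p_z[x,y],\qquad x\cdot T=[p_zx\otimes1+1\otimes p_wx,\,T],$$
$$c(x)=\sum_a\Phi_z(x,e_a)\otimes p_we^a,\quad \tilde c(x)=\sum_a p_ze^a\otimes\Phi_w(x,e_a),\quad S=\sum_a p_ze_a\otimes p_we^a .$$
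For $x\in E_\pm$, only the $e_a\in E_\pm$ contribute to $c$ and $\tilde c$. Invariance of the form gives $c(x)+\tilde c(x)=x\cdot S$.

Inserting (2.1), one finds that the tensor $J^{ab}{}_l$ of [1] is $(\tilde c-c)(e_l^-)$. The second integrability condition therefore asks for a $C$ with $(c-\tilde c)(x)=x\cdot C$ for $x\in E_-$. We will show that there is a unique rational function $R(z,w)\in\mathfrak g\otimes\mathfrak g$ with
$$c(x)=x\cdot R\qquad\text{for all }x\in\mathfrak d.\tag{4.1}$$
Then $\tilde R(z,w)=R^{21}(w,z)$ solves the same equation for $\tilde c$, and by uniqueness
$$R+\tilde R=S.\tag{4.2}$$
So $C=R-\tilde R$ solves the second condition. At equal times, where the spatial current $j$ obeys the current algebra of $\mathfrak d$, the same equations give the bracket of $L_z=p_zj$ the form of Maillet [12]. Its $\delta$ term is $[L_z\otimes1,\tilde R]-[1\otimes L_w,R]$, and its $\delta'$ term is $R+\tilde R$.

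The first step is the cocycle identity
$$x\cdot c(y)-y\cdot c(x)=c([x,y]),\qquad x\in E_+,\ y\in E_-.\tag{4.3}$$
In $x\cdot c(y)$, equation (2.2) lets us replace $[p_wx,p_we^a]$ by $p_w[x,e^a]$. We move $\mathrm{ad}\,x$ to the other basis vector, and treat $y\cdot c(x)$ likewise. The coefficient of $p_we^a$ on the left of (4.3) becomes
$$[p_zx,\Phi_z(y,e_a)]-[p_zy,\Phi_z(x,e_a)]+\Phi_z(x,[y,e_a])-\Phi_z(y,[x,e_a]).$$
This equals $\Phi_z([x,y],e_a)$, by the Bianchi identity and $\Phi_z(x,y)=0$.

For any Lax map $q$, let $\mathfrak L^k_\pm$ be the complex span of the brackets of at most $k$ elements of $q(E_\pm)$. Let $\mathfrak L_\pm$ be the union over $k$. Induction on $l$ using (2.2) gives
$$[q(E_+),\mathfrak L_-^l]\subset\mathfrak L_+^1+\mathfrak L_-^l.\tag{4.4}$$
In particular, $\mathfrak L=\mathfrak L_++\mathfrak L_-$ is a Lie algebra. For the family $p_z$ it consists of functions on $Y$, and we call the functions $(y,y')$, $y,y'\in\mathfrak L$, its *invariants*. We need three facts.

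(a) Each of $\mathfrak L_\pm$ spans $\mathfrak g$ over $\mathbb C(Y)$, since $\pi_0$ is bijective on $E_-$ and $\pi_1$ on $E_+$.

(b) Each of $\mathfrak L_\pm$ has a non-constant invariant, since its quadratic invariants at $\pi_0$ and $\pi_1$ differ by $\pm H_\pm$.

(c) A finite-dimensional complex subspace of $\mathfrak g\otimes\mathbb C(Y)$ that is stable under $\mathfrak L_-$ is zero. Otherwise it spans, by (a). The operators $\mathrm{ad}\,y\,\mathrm{ad}\,y'$ then have constant eigenvalues, contradicting (b).

The next estimate says that the two chiralities cannot be singular at the same place.

*Lemma. Let $\mathbb F\supset\mathbb C$ have a non-archimedean absolute value, trivial on $\mathbb C$. Let $q$ be a Lax map into a finite-dimensional Lie algebra $\mathfrak h$ over $\mathbb F$, normed by a choice of basis. Let $M$ be an ideal that lies in the $\mathbb F$-span of $\mathfrak L_-$ and is absolutely irreducible under it. Let $a_\pm(k)\ge1$ be the largest norm on $M$ of a product of at most $k$ operators $\mathrm{ad}\,q(x)$, $x\in E_\pm$. If $\|\mathfrak L^k_\pm\|\lesssim a_\pm(k)$, then $a_+$ or $a_-$ is bounded.*

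Here $\lesssim$ allows a constant independent of $k$. To prove the lemma, let $\mathcal O$ be the valuation ring. For some $k_0$, the module $\mathcal O\mathfrak L_-^{k_0}$ contains a ball in $M$. By Burnside's theorem we may also assume that the $\mathcal O$-span of the products of at most $k_0$ operators from $E_-$ contains a ball in $\mathrm{End}\,M$. Hence $\mathcal O\mathfrak L_-^{l+2k_0}$ contains a ball in $M$ of radius $\gtrsim a_-(l)$.

Apply to this ball a product of operators from $E_+$ of norm $a_+(k)$. By (4.4), the result lies in $\mathcal O(\mathfrak L_+^k+\mathfrak L_-^{l+2k_0})$. Since $a_-(l+1)\lesssim a_-(l)$, we get
$$a_+(k)\,a_-(l)\lesssim\max\big(a_+(k),a_-(l)\big)$$
for all $k,l$, and the lemma follows.

Note also that $\mathfrak L_\pm$ is unbounded if one of its invariants has absolute value greater than one. Indeed, if it is bounded, $\mathrm{ad}\,y\,\mathrm{ad}\,y'$ preserves a bounded spanning $\mathcal O$-module, so its eigenvalues have absolute value at most one.

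We can now solve (4.1). Work over $\mathbb F=\mathbb C(Y\times Y')$, with $M=\mathfrak g\otimes\mathfrak g$. By (4.3), $q=(p_z,p_w,c)$ is a Lax map into $\mathfrak h=(\mathfrak g\oplus\mathfrak g)\ltimes M$. The span of $\mathfrak L_-$ projects onto each copy of $\mathfrak g$. Its image in $\mathfrak g\oplus\mathfrak g$ is not the graph of an isomorphism, since a non-constant function of $z$ cannot equal a function of $w$. So it projects onto $\mathfrak g\oplus\mathfrak g$, and $M$ is absolutely irreducible. The span therefore either contains $M$ or meets it in zero.

Suppose it contains $M$. The $M$-component of an element of $\mathfrak L^k_\pm$ is a sum of products of fewer than $k$ operators applied to $c(E_\pm)$. Its other component is bounded by its norm as an operator on $M$, since that action is faithful. So the lemma applies. Choose non-constant invariants $f(z)$ of $\mathfrak L_+$ and $f'(w)$ of $\mathfrak L_-$. They are algebraically independent, so we may extend the absolute value $e^{\deg}$ from $\mathbb C(f,f')$ to $\mathbb F$. Both $a_+$ and $a_-$ are then unbounded, a contradiction.

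The span is therefore the graph of a cocycle of $\mathfrak g\oplus\mathfrak g$. By Whitehead's lemma there is an $R$ solving (4.1) on $E_-$. The difference $c'(x)=c(x)-x\cdot R$ obeys (4.3) and vanishes on $E_-$, so $c'(E_+)$ is stable under $\mathfrak L_-$. The argument of (c), applied to $M$, gives $c'=0$. The solution is unique because $M$ has no invariant vector. This proves (I).

## 5. The Spectral Curve

Let $K_\pm\subset\mathbb C(Y)$ be the field generated by the invariants of $\mathfrak L_\pm$. Inverting a Gram matrix shows that $\mathfrak G_\pm=K_\pm\mathfrak L_\pm$ is a form of $\mathfrak g$ over $K_\pm$. The quotient $(\mathfrak g\otimes\mathbb C(Y))/\mathfrak G_-$ is a direct sum of copies of $\mathfrak G_-$. The image of $p(E_+)$ in it is stable under $\mathfrak L_-$ by (4.4), and so is zero by (c). By symmetry, $K_+=K_-=K$ and $\mathfrak G_+=\mathfrak G_-=\mathfrak G$.

Apply the lemma with $\mathfrak h=M=\mathfrak G$. No absolute value can make an invariant of $\mathfrak L_+$ and one of $\mathfrak L_-$ both large, so any two such invariants are algebraically dependent. Hence $K$ is the function field of a compact Riemann surface $X$. Let $D_\pm\subset X$ be the set where some invariant of $\mathfrak L_\pm$ has a pole. These sets are finite and nonempty, and they are disjoint by the lemma. Put $D=D_+\cup D_-$.

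We define a bundle $\mathcal A$ of Lie algebras on $X$ by giving its local sections, which form lattices in $\mathfrak G$:
$$\mathcal A_x=\mathcal O_x\mathfrak L_\mp\quad(x\in D_\pm),\qquad \mathcal A_x=\mathcal O_x\mathfrak L\quad(x\notin D).$$
The Killing form is regular on $\mathcal A$, so $\mathcal A$ is contained in its dual $\mathcal A^\vee$. Call $x$ *regular* if $x\notin D$ and $\mathcal A_x=\mathcal A_x^\vee$. Near such a point, $\mathcal A$ is a trivial holomorphic bundle with fibre $\mathfrak g$.

Evaluation of the invariants at $\pi_0$ and $\pi_1$ extends to places of $K$. This gives regular points $z_0,z_1$ at which $p$ is isomorphic to $\pi_0,\pi_1$. Write $\mathcal V_\pm=p(E_\pm)$ and $\mathcal V=p(\mathfrak d)\cong\mathfrak d$. Then $\mathcal V_\pm\subset\mathcal A_x$ for $x\notin D_\pm$, and
$$\langle y,y'\rangle=(y,y')(z_0)-(y,y')(z_1).$$

We next locate the poles of $R$, as a section of $\mathcal A\boxtimes\mathcal A'$ on $X\times X'$.

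- There is no pole along $X\times\{x\}$. Suppose $x\notin D_-'$, and use (4.1) on $E_-$, where $c$ has no pole. The leading coefficient of a pole would be invariant. It would identify the $\mathfrak L_-$-module $\mathfrak G$ with the fibre of $\mathcal A'$ at $x$, whose traces are constant. This contradicts (b). For $x\in D_-'$, use $E_+$ instead.
- By (4.2), the pole along $\{x\}\times X'$ is that of $S$. In particular there is none for $x\notin D$.
- Along any other polar curve, the leading coefficient is again invariant, so the invariants at $z$ and at $w$ agree. They generate the function fields and determine the structure constants. Hence the curve is the graph of an isomorphism between $(X,\mathfrak G,p)$ and $(X',\mathfrak G',p')$.

Since $\Phi=0$ at $z_0$ and $z_1$, equations (4.1) and (4.2) give
$$R(z_i,w)=0,\qquad R(z,z_i')=S(z,z_i').\tag{5.1}$$
But $S(z_0,z_0')=\Omega$ and $S(z_1,z_1')=-\Omega$. So $R$ is discontinuous at these two points, and a polar curve passes through each. Thus *all interpolating families have the same spectral curve*, and $z_0,z_1$ are uniquely determined on it.

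From now on $X'=X$, and the last polar curve is the diagonal. The leading coefficient there is a multiple of $\Omega$. If the pole were of order two or more, the next order of (4.1), contracted with the Lie bracket, would give $\partial_zp=[\xi,p]$ for some $\xi(z)$. The invariants would then be constant. Hence
$$R(z,w)=\frac{v(z)}{z-w}\,\Omega+\text{regular},\tag{5.2}$$
where $v$ is a meromorphic vector field. By (5.1), $v$ has simple zeros at $z_0,z_1$, with $v'(z_0)=1$ and $v'(z_1)=-1$. The one-form $\omega=1/v$ is the twist function, and its residues at these points are $1$ and $-1$.

For $\eta\in\mathfrak G$ and generic $z$, the residue theorem gives
$$\eta(z)=\sum_{x\ne z}\mathop{\rm Res}_{w=x}\,\big(R(z,w),\eta(w)\big)\,\omega(w),\tag{5.3}$$
with the pairing taken in the second factor. Let $\mathcal N=v\mathcal A^\vee$. A point $x$ does not contribute to (5.3) if $\eta\in\mathcal N_x$. So $H^0(\mathcal N)=0$. With Serre duality and (5.1) we obtain
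$$H^1(\mathcal A)=0,\qquad H^0(\mathcal N(z_0+z_1))\subset\mathcal V.\tag{5.4}$$

Next let $T\subset X$ be finite, and allow $\eta$ to have simple poles, relative to $\mathcal N$, at many generic points $w_j$. By Riemann–Roch, such $\eta$ represent every element of $\bigoplus_{x\in T}(\mathcal N_x+\mathcal A_x)/\mathcal A_x$. In (5.3), write $R(z,w_j)=S(z,w_j)-\tilde R(z,w_j)$. The first term contributes an element of $\mathcal V$, and the second lies in $\mathcal A_x$ for $x\in T$. Therefore
$$\bigoplus_{x\in T}(\mathcal N_x+\mathcal A_x)/\mathcal A_x\ \subset\ \text{image of }\mathcal V\text{ in }\bigoplus_{x\in T}\mathfrak G/\mathcal A_x.\tag{5.5}$$

This image is zero for $T$ disjoint from $D$, and has dimension at most $n$ for $T=D_\pm$. A pole of $v$ of order $m$ contributes at least $mn$ to the left side. So $v$ has at most one simple pole in $D_+$, at most one in $D_-$, and no other.

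The degree of $v$ is $2-2g$, where $g$ is the genus of $X$. If $v$ had exactly one pole, then $g=0$ and $\omega$ would have exactly one further pole, a simple one. The residue theorem forbids this. Three cases remain:

1. $v$ has no poles, $g=0$, and $v=z\partial_z$;
2. $v$ has two poles $z_\pm\in D_\pm$, and $g=1$;
3. $v$ has two poles $z_\pm\in D_\pm$, $g=0$, and $v$ has two further zeros, counted with multiplicity. We call these the *ends*.

In cases 2 and 3 the dimension bound is saturated. Hence $D_\pm=\{z_\pm\}$, and $\mathcal A$ is self-dual away from the ends. The elements of $\mathcal V_\pm$ have a simple pole at $z_\pm$, and the residue maps $\mathcal V_\pm$ bijectively onto the fibre.

We need one more identity in case 3. Take a coordinate with $z_+=0$ and $v=\gamma/z+\cdots$. The function $z(z-w)R(z,w)$ is holomorphic at the origin, where it equals $\gamma\Omega$ by (5.2). Restrict it to $z=0$ and use (4.2). This gives $\sum b_a\otimes b^a=-\gamma\Omega$, where $b_a,b^a$ are the residues of dual bases of $\mathcal V_+$. Equivalently, $\langle y,y'\rangle=-\mathrm{Res}_{z_+}(y,y')\omega$ for $y,y'\in\mathcal V_+$. For $y\in\mathcal V_+$ and $y'\in\mathcal V_-$ we have $\langle y,y'\rangle=0$, and $(y,y')\omega$ is regular at $z_\pm$. In both situations the residue theorem yields
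$$\sum_{\rm ends}\mathrm{Res}\,(y,y')\,\omega=0,\qquad y\in\mathcal V_+,\ y'\in\mathcal V.\tag{5.6}$$

## 6. Completeness of the Solutions

Now let $\Lambda$ be real with $\|\Lambda\|<1$. The complex conjugate of an interpolating family is another one. By uniqueness, $X$ and $\mathcal A$ carry a conjugation $\tau$ fixing $p(\mathfrak d_{\mathbb R})$. The field $v$ and the points $z_0,z_1,z_\pm$ are real, and the real fibres at $z_0,z_1$ are compact.

We will use the following observation. Let $\mathcal B$ be a self-dual bundle of Lie algebras on a real compact Riemann surface, with a real structure that is compact at one real point. The form is generically nondegenerate on any real subbundle $\mathcal F$. So $\deg\mathcal F\le0$, with equality only if $\mathcal F$ is an orthogonal direct summand. The maximal destabilizing subbundle and the socle are canonical, hence real. It follows that $\mathcal B$ is polystable of degree zero.

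By the Narasimhan–Seshadri theorem [13], such a bundle has a unique flat unitary connection. Holomorphic tensors are parallel for it, so it preserves the bracket. By uniqueness it is invariant under $\tau$ and under any other symmetry. On the sphere this says that $\mathcal B$ is trivial, with constant real form $\mathfrak g_{\mathbb R}$.

Two standard facts will also be needed.

(d) A relatively compact group of real-linear automorphisms of $\mathfrak g$ commutes with some compact conjugation, by Cartan's fixed point theorem. Two commuting compact conjugations are equal.

(e) Suppose $\sigma^2=1$ and the fixed algebra of $\sigma$ has an automorphism without fixed vectors. Then $\mathfrak g_{\mathbb R}=su(2)$. Indeed, every automorphism of a nonzero semisimple algebra fixes a nonzero vector, so the fixed algebra is abelian. The only compact irreducible symmetric space with abelian isotropy algebra is $S^2$, up to covering.

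<u>Case 1</u>: No poles. We show that this does not occur.

Here (5.4) gives $H^0(\mathcal A^\vee)\subset\mathcal V$. Let $y=y_++y_-$ be a real section of $\mathcal A$. Then $y_\pm$ are sections too, because they can only have poles on the disjoint sets $D_\pm$. So $(y_\pm,y_\pm)$ is constant and $\langle y_\pm,y_\pm\rangle=0$, which forces $y_\pm=0$.

Thus $H^0(\mathcal A)=H^1(\mathcal A)=0$, so $\deg\mathcal A=-n$ and $H^0(\mathcal A^\vee)\cong\mathcal A^\vee/\mathcal A$ has dimension $2n$. With $Q_x=\mathcal A_x^\vee/\mathcal A_x$, which vanishes for $x\notin D$, we get
$$\mathcal V_\pm\cong\bigoplus_{x\in D_\pm}Q_x,\qquad \langle y,y'\rangle=-\sum_{x\in D}\mathop{\rm Res}_x\,(y,y')\,\omega.\tag{6.1}$$
Each $Q_x$ with $x\in D$ is nonzero. A conjugate pair of points would contribute an indefinite form. So every $x\in D$ is real, and $Q_x$ is definite.

Let $t$ be a real coordinate vanishing at $x$. It acts on $Q_x$ as a symmetric nilpotent operator, hence as zero, so $t\mathcal A_x^\vee\subset\mathcal A_x$. A real $y\in t\mathcal A_x^\vee$ acts as zero on $\mathcal A_x/t\mathcal A_x^\vee$, and antisymmetrically on $t\mathcal A_x^\vee/t\mathcal A_x\cong Q_x$. The trace of its square is $-(y,y)|_{t=0}=0$, so it acts as zero on $Q_x$ as well. Therefore $[t\mathcal A_x^\vee,\mathcal A_x^\vee]\subset\mathcal A_x$, and
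$$\mathcal B_x=\mathcal A_x\oplus\sqrt t\,\mathcal A_x^\vee$$
is a self-dual lattice of Lie algebras over $\sqrt t$.

Its fibre is a symmetric pair with odd part $Q_x$. The even part acts faithfully and antisymmetrically on $Q_x$, so the form is positive on it. On the odd part the form is definite, and its sign changes with that of $t$. Hence the real fibres are compact on exactly one side of $x$. The points of $D$ cut the real circle into arcs that are alternately compact and non-compact.

The lattices $\mathcal B_x$ define a self-dual bundle on the double cover of $X$ branched over $D$. Its flat connection descends to $X\setminus D$. Trivialize it over the upper half plane. Each arc then gives a constant conjugation of $\mathfrak g$, and these generate a relatively compact group. By (d), all the compact arcs give the same conjugation $\theta$, and the $i$-th non-compact arc gives $\theta\sigma_i$, with $\sigma_i$ an involution commuting with $\theta$. The monodromy at both endpoints of that arc is $\sigma_i$.

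Let $\mathfrak k_i$ be the fixed algebra of $\sigma_i$. Parallel sections are sections of $\mathcal A$, and $\sum\dim Q_x=2n$. So
$$\bigcap_i\mathfrak k_i=0,\qquad \sum_i\dim(\mathfrak g/\mathfrak k_i)=n.$$
Let $G$ be the simply connected compact group, and $K_i$ the connected subgroups corresponding to $\mathfrak k_i$. The orbit map $G\to\prod G/K_i$ is a local diffeomorphism of compact connected manifolds, hence a covering.

If some $\mathfrak k_i$ has a centre, then $\pi_2(G/K_i)$ is infinite, whereas $\pi_2(G)=0$. Otherwise each $K_i$ is semisimple and nontrivial. Then $\pi_3(K_i)\to\pi_3(G)=\mathbb Z$ is nonzero, and each $\pi_3(G/K_i)$ is finite. Both alternatives contradict the covering.

<u>Case 2</u>: Genus one. The bundle $\mathcal A$ is self-dual and flat. It has degree zero and $H^1=0$, so it has no sections, and its holonomy $h$ has no fixed vector. Let $\theta$ be the conjugation of the fibre at $z_0$. It normalizes the holonomy, so by (d) it commutes with it. Hence $h(\tau\gamma)=\theta h(\gamma)\theta=h(\gamma)$ for every loop $\gamma$ based at $z_0$.

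Since $\tau$ acts on $\pi_1(X)=\mathbb Z^2$ as an involution of determinant $-1$, the holonomy factors through $\mathbb Z$ or $\mathbb Z\oplus\mathbb Z_2$. It is thus generated by two commuting automorphisms, one of which squares to one. By (e), $\mathfrak g_{\mathbb R}=su(2)$.

<u>Case 3</u>: Genus zero, with two ends. We first embed $\mathcal A$ in a self-dual bundle $\mathcal B$, after a cyclic cover if necessary. There are three configurations.

(i) The ends coincide, at $u=\infty$. All real fibres at finite $u$ are compact. Diagonalize the form over the real meromorphic germs at the end. Each entry is positive on both sides, so it has even order. The sections of bounded norm therefore span a self-dual lattice, which is closed under the bracket and contains $\mathcal A_\infty$.

(ii) The ends are two real points $z=0,\infty$, with $z_0>0$. On the cover $z=\zeta^2$ the real fibres on both sides of each end are compact, and we proceed as in (i).

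(iii) The ends are conjugate, at $z=0,\infty$, with $\tau z=1/\bar z$. We use the Bruhat–Tits building, as Stolin did for rational $r$-matrices [14]. The automorphisms of the completed lattice $\mathcal A_0$ form a bounded group, so they fix the barycentre of a facet [15]. On a suitable cover $z=\zeta^m$ this point is hyperspecial. That is, it defines a Galois-stable self-dual lattice $\mathcal B_0$, closed under the bracket. For $y\in\mathcal A_0$, the automorphisms $\exp(s\,\mathrm{ad}\,y)$, $s\in\mathbb C$, preserve $\mathcal B_0$, and so $\mathrm{ad}\,y$ does. Then $(y,\mathcal B_0)$ is regular, and $y\in\mathcal B_0$. At $\infty$ we take the conjugate lattice.

In each configuration $\mathcal B$ is trivial, and the deck transformation acts by an automorphism $\sigma$ of $\mathfrak g_{\mathbb R}$. Put $z=e^{2u}$ in (ii) and $z=e^{2iu}$ in (iii). Let $\rho$ be the kernel (3.1) in (i) and (iii), and let $\rho=P\coth u+(1-P)/\sinh u$ in (ii). An element of $\mathcal V_\pm$ with residue $b$ differs from $\rho(u-u_\pm)b$ by an equivariant holomorphic section of $\mathcal B$, that is, by a constant in $\mathfrak k$. So
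$$\mathcal V_\pm=\{(\rho(u-u_\pm)+\Theta_\pm)b\},\qquad \Theta_\pm:\mathfrak g\to\mathfrak k.$$

The form $\omega$ has either a double pole without residue at the end, or simple poles with opposite residues at the two ends. In all three configurations, (5.6) becomes
$$(\Theta_+b,b')+(b,\Theta_\pm b')=0.$$
Hence $\Theta_+=\Theta_-=\Theta$ is antisymmetric and vanishes on $\mathfrak k^\perp$. It is real because $\mathcal V$ is. Since $[\mathcal V_+,\mathcal V_-]\subset\mathcal V$, the boundary values form a subalgebra $\mathfrak l$.

In (ii), $\mathfrak l=\{((\Theta+1)x,(\Theta-1)x)\}$. So $(\Theta-1)(\Theta+1)^{-1}$ is an automorphism of $\mathfrak k$ without fixed vectors. By (e), $\mathfrak g_{\mathbb R}=su(2)$.

In (i) and (iii) we have recovered (3.2) and (3.3). Shift $u_-$ to zero and evaluate $\mathcal V_-$ at $z_0,z_1$. The result is $E_-$, up to automorphisms of the two compact fibres, and this is (1.1).

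It remains to solve (3.3) on a compact algebra. The answer is known [16], and we include the short argument. For $\epsilon=0$, the image of $\Theta$ is a compact subalgebra on which $\Theta^{-1}$ is a nondegenerate two-cocycle. A cocycle pairs the centre trivially with the semisimple part. On that part it has the form $(\xi,[\,\cdot\,,\cdot\,])$, which is degenerate. So the image is abelian, and we have Example 1.

For $\epsilon=1$, the real subalgebra $\mathfrak s=(\Theta-i)\mathfrak k_{\mathbb R}$ of $\mathfrak k$ is complementary to $\mathfrak k_{\mathbb R}$. Its group acts isometrically on the symmetric space $K_{\mathbb C}/K$ with an open orbit, hence transitively. So $\mathfrak s$ meets every conjugate of $\mathfrak k_{\mathbb R}$ in zero. A nonzero semisimple subalgebra contains the generator of a compact circle, so $\mathfrak s$ is solvable and lies in a Borel subalgebra $\mathfrak b$. It is Lagrangian for $\mathrm{Im}(\,,)$, so it contains $\mathfrak b^\perp$, the span of the positive root vectors. Thus $\Theta=-i$ on these, and $\Theta$ has the form given in Example 2.

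Finally, the elements of $\mathcal V$ take values in $\mathfrak b$ at $\zeta=0$, so $\mathcal A_0$ lies in an Iwahori subalgebra. Every Iwahori subalgebra is contained in a lattice $\mathfrak g[[\zeta]]^{\nu}$, with $\nu$ a diagram automorphism [15,17]. Repeating (iii) with this choice of $\mathcal B_0$ makes $\sigma$ conjugate to $\nu$. This gives Examples 2 and 3, and together with section 3 it proves (II).

## 7. Conclusion

We have shown that the second integrability condition of [1] is a consequence of the first. The Lax pair has a unique spectral curve, of genus at most one. For compact simple groups other than $SU(2)$, the positive-energy solutions are exactly Examples 1–3, and in particular none is elliptic. For $SU(2)$, the anisotropic Lax pair is given in [3].

The classification has a simple testable consequence. By the formula for $r^Tr$ in section 3, an integrable $\Lambda$ must have a singular value of multiplicity at least $\dim\mathfrak g-\mathrm{rank}\,\mathfrak g$.

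Our notion of integrability is that of [1]: the Lax pair is linear in the currents, takes values in $\mathfrak g$, and interpolates between $V$ and $W$. We have not treated other Lax algebras, such as those needed when only a subalgebra interacts. The existence proof for $R$ used only facts (a) and (b), so it applies equally to the other models of Poisson–Lie type in [11] whenever these hold. For non-compact groups, Example 4 shows that case 1 does occur. It would be interesting to classify those solutions, which correspond to rigid bundles on the sphere.
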